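# Flat volume-preserving mean-curvature flow without regularity theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mugnai, Seis and Spadaro showed that a penalized Almgren–Taylor–Wang scheme converges to a volume-preserving flat flow. They also showed that this flow is a distributional solution if the perimeters converge and $n\le 7$. We give a short proof that works in every dimension. It uses no regularity theory, blow-up, Bernstein theorem or covering argument. The main point is a sharp perimeter bound for the parallel sets of a minimizer, obtained by writing them as unions of translates.

## 1. The theorem

Write $P$ for the perimeter in $\mathbb R^n$, $\partial^*E$ for the reduced boundary and $\nu$ for the outer normal. Boundary integrals are taken with respect to $\mathcal H^{n-1}$. A set $E$ has *generalized mean curvature* $H$ if
$$\int_{\partial^*E}\operatorname{div}_\tau X=\int_{\partial^*E}H\,X\cdot\nu\qquad\text{for all }X\in C^1_c(\mathbb R^n;\mathbb R^n),$$
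where $\operatorname{div}_\tau X=\operatorname{div}X-\nu\cdot DX\,\nu$. The signed distance $\operatorname{sd}_F=\operatorname{dist}(\cdot,F)-\operatorname{dist}(\cdot,F^c)$ is $1$-Lipschitz, vanishes exactly on $\partial F$, and has unit gradient a.e. outside $\partial F$.

Let $E_0$ be a bounded set of finite perimeter with $|E_0|=1$, and put $P_0=P(E_0)$. Given $h>0$, the scheme of [MSS] chooses for $k\ge1$ any minimizer $E_k$ of
$$G\longmapsto W(G)+\frac1h\int_G\operatorname{sd}_{E_{k-1}},\qquad W(G):=P(G)+h^{-1/2}\big||G|-1\big|.$$
As in [MSS], minimizers are represented so that
$$\partial E_k=\{x:\ 0<|E_k\cap B_r(x)|<|B_r|\text{ for all }r>0\}.$$
Set $E^h(t)=E_{\lfloor t/h\rfloor}$.

**Theorem.** *The following holds in every dimension $n$.*

**(A) Flat flows.** *Every sequence $h\to0$ has a subsequence along which $E^h(t)\to E(t)$ in $L^1$ for every $t>0$, and $E^h(h)\to E(0)$. For all $s,t\geq0$,*
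$$|E(t)|=1,\qquad |E(t)\triangle E(s)|\le 9P_0|t-s|^{1/2},\qquad P(E(t))\le P_0 .$$
*The set $E(0)$ agrees with $E_0$ a.e. outside $\partial E_0$. It agrees with $E_0$ a.e. if $E_0$ is open, or closed, or $|\partial E_0|=0$.*

**(B) Distributional solutions.** *Suppose that along such a subsequence, for some $T>0$,*
$$\int_0^TP(E^h(t))\,dt\longrightarrow\int_0^TP(E(t))\,dt. \tag{H}$$
*Let $\mu=\mathcal H^{n-1}\llcorner\partial^*E(t)\,dt$ on $[0,T]\times\mathbb R^n$. Then there are $v\in L^2(\mu)$ and $\lambda\in L^2(0,T)$ with the following properties.*

1. *For a.e. $t$, the set $E(t)$ has generalized mean curvature $H=\lambda(t)-v(t,\cdot)$, and $\int_{\partial^*E(t)}v=0$. In particular $H\in L^2(\mu)$, and $\lambda(t)$ is the average of $H$ over $\partial^*E(t)$.*
2. *For every $\phi\in C^1_c([0,\infty)\times\mathbb R^n)$,*
$$\int_{E(T)}\phi(T,\cdot)-\int_{E(0)}\phi(0,\cdot)-\int_0^T\!\!\int_{E(t)}\partial_t\phi=\int v\phi\,d\mu. \tag{1}$$
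3. *$P(E(t))\le P(E(s))$ for a.e. $s\in(0,T)$ and every $t\ge s$.*

### Relation to the statements in [MSS]

Parts (A) and (B) are the two main theorems of [MSS], with the restriction $n\le7$ removed. Their transport identity is (1) for $\phi(T,\cdot)=0$. Two clauses are worded differently here because, read literally, the printed versions are false.

- [MSS] asserts that the initial datum is attained for every $E_0$. This can fail when $|\partial E_0|>0$.
- [MSS] asserts $P(E(t))\le P(E(s))$ for all $s\le t$. Its proof gives only $P(E(t))\le P_0$, which is also the form stated in [Ju]. The stronger assertion can fail, even under (H).

The Appendix gives both counterexamples. It plays no role in the proof of the Theorem.

### Previous proofs

The scheme goes back to Almgren–Taylor–Wang [ATW] and Luckhaus–Sturzenhecker [LS]. The proof in [MSS] follows [LS]. It establishes an $L^\infty$ bound on the displacement and density estimates at scale $\sqrt h$, and deduces $L^1$ and $L^2$ bounds by covering arguments. To identify the velocity, it separates good and bad boundary points and blows up at the good ones. It then applies Bernstein's theorem and the regularity theory of almost minimal boundaries.

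The later proofs I know keep this structure. Julin [Ju] treats an exact volume constraint and Jang [Ja] treats contact angles; both obtain distributional solutions for $n\le7$. Chambolle, De Gennaro and Morini [CDM] replace Bernstein's theorem by a double blow-up, but still need regularity theory and low dimension. For the flow without volume constraint, De Gennaro and Stuvard [DS] obtain a generalized BV flow without assuming (H). They use the same basic estimates, additional curvature estimates, and $n\le7$.

### What is new

The machinery above is replaced by four short arguments.

| Goal | Argument used here |
|---|---|
| Hölder continuity in time | Parallel sets are unions of translates (Lemma 1) |
| $L^2$ bound on the velocity | Cut along a level set of the distance (Lemma 2) |
| Confinement to a ball | Test with one radial vector field (Lemma 3) |
| Identification of the velocity | The divergence theorem and Lemma 1 (Lemma 4) |

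To my knowledge, (B) is also new for $n\ge8$.

Some ingredients are borrowed. The recursion for the radii and the dilation test in Lemma 3 come from [MSS]. Submodularity and translations are familiar from comparison arguments for this scheme; see [C]. Comparing the normal with a smooth field $\xi$ is standard; see [L].

### Tools

We use the basic theory of sets of finite perimeter [M]: compactness, lower semicontinuity, the isoperimetric inequality, the coarea and first variation formulas, and the divergence theorem for Lipschitz fields. We also use that intersecting a set of finite measure with a ball does not increase its perimeter, and that
$$P(A\cup B)+P(A\cap B)\le P(A)+P(B), \tag{2}$$
$$P(A\cap\{u<s\})\le P(A;\{u<s\})+\mathcal H^{n-1}(A\cap\{u=s\}) \tag{3}$$
for Lipschitz $u$ and a.e. $s$.

The only other tool is Reshetnyak's continuity theorem [AFP, Theorem 2.39]. Let $\mu_j,\mu$ be finite positive measures and $\nu_j,\nu$ unit vector fields. If $\nu_j\mu_j\overset*\rightharpoonup\nu\mu$ and the total masses converge, then $\int f(y,\nu_j)\,d\mu_j\to\int f(y,\nu)\,d\mu$ for every bounded continuous $f$.

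## 2. One step of the scheme

Assume $\sqrt h\le\min\{1,1/(2P_0)\}$, and put
$$\Lambda=h^{-1/2},\qquad v_k=\frac{\operatorname{sd}_{E_{k-1}}}h,\qquad D_k=\int_{E_k\triangle E_{k-1}}|v_k|,\qquad R_k=\sup_{x\in E_k}|x|.$$
Minimizers exist by the direct method, since $v_k\to+\infty$ at infinity. For $|x|>R_{k-1}+\sqrt h$ we have $v_k>\Lambda$, so intersecting with a ball shows that $R_k\le R_{k-1}+\sqrt h$.

Comparison with $E_{k-1}$ gives $W(E_k)+D_k\le W(E_{k-1})$. Hence
$$P(E_k)+D_k\le P_0,\qquad \sum_kD_k\le P_0,\qquad \big||E_k|-1\big|\le P_0\sqrt h\le\tfrac12. \tag{4}$$

In this section we fix $k\geq1$ and write $E=E_k$, $F=E_{k-1}$, $d=\operatorname{sd}_F$ and $v=d/h$. By minimality,
$$P(E)\le P(G)+\int_{E\setminus G}(\Lambda-v)\qquad\text{if }G\subset E\text{ and }E\setminus G\text{ is bounded}. \tag{5}$$
The same holds with $(E,F,v)$ replaced by $(E^c,F^c,-v)$. We call this *passing to complements*.

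We need the classical fact that $|\partial E|=0$. Let $x\in\partial E$ and $f(r)=|E\cap B_r(x)|>0$. Take $G=E\setminus B_r(x)$ in (5). With (3) and the isoperimetric inequality, this gives for a.e. $r$
$$c_nf^{1-1/n}\le P(E\cap B_r(x))\le 2f'+f\sup_{B_r(x)}(\Lambda-v)_+. \tag{6}$$
For small $r$ the last term is absorbed on the left, so $f(r)\ge cr^n$. The same holds for $E^c$. By Lebesgue's density theorem, $|\partial E|=0$. In particular, the interior of $E$ is dense in $E$, and likewise for $E^c$.

**Lemma 1 (parallel sets).** *Let $E^{[s]}=\{\operatorname{sd}_E<s\}$. For $|s|\le\sqrt h$,*
$$|E^{[s]}\triangle E|\le4P_0|s|,\qquad P(E^{[s]})\le P(E)+D_k+8P_0\Lambda|s|.$$

*Proof.* Let $0<s\le\sqrt h$ and $|z|<s$, so that $|v(\cdot-z)-v|\le\Lambda$. For any set $G\supset E$ of finite perimeter, (2) and the translate of (5) give
$$P\big(G\cup(E+z)\big)-P(G)\le P(E+z)-P\big(G\cap(E+z)\big)\le\int_{(E+z)\setminus G}(2\Lambda-v).$$
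Start from $G=E$ and add the translates $E+z_j$ one at a time, where $(z_j)$ is dense in $B_s$. The unions increase to $E^{[s]}$, because the interior of $E$ is dense in $E$. The inequalities telescope, and lower semicontinuity gives
$$P(E^{[s]})\le P(E)+\int_{E^{[s]}\setminus E}(2\Lambda-v)\le P(E)+D_k+2\Lambda m(s), \tag{7}$$
where $m(s)=|E^{[s]}\setminus E|$. The last step uses that $v\geq0$ outside $F$.

Since $|\partial E|=0$, the coarea formula gives $m(s)=\int_0^sP(E^{[\sigma]})\,d\sigma$. Thus $m'\le P_0+2\Lambda m$ by (4) and (7), and
$$m(s)\le P_0\frac{e^{2\Lambda s}-1}{2\Lambda}\le4P_0s.$$
Insert this in (7). For $s<0$, pass to complements. ∎

**Lemma 2 (velocity bound).** $\displaystyle h\int_{\partial^*E}v^2\le3D_k$.

*Proof.* Take $G=E\cap\{d<s\}$ in (5). By (3), for a.e. $s>0$,
$$P(E;\{d>s\})\le\mathcal H^{n-1}(E\cap\{d=s\})+\int_{E\cap\{d>s\}}(\Lambda-\Lambda^2d).$$
Multiply by $2s$ and integrate over $s>0$. By Fubini's theorem and the coarea formula,
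$$\int_{\partial^*E}(d_+)^2\le\int_{E\setminus F}d\,\big(2+\Lambda d-(\Lambda d)^2\big)\le3\int_{E\setminus F}d.$$
Pass to complements, add the two inequalities, and divide by $h$. ∎

**Lemma 3 (multiplier and confinement).** *There is $\lambda_k\in\mathbb R$ such that*
$$\int_{\partial^*E}(\operatorname{div}_\tau X+v\,X\cdot\nu)=\lambda_k\int_E\operatorname{div}X\qquad\text{for all }X\in C^1(\mathbb R^n;\mathbb R^n), \tag{8}$$
*and $|\lambda_k|=\Lambda$ if $|E|\ne1$. For each $T$ there is $C_T$, independent of $h$, such that*
$$\max_{kh\le T}R_k\le C_T,\qquad\sum_{kh\le T}h\lambda_k^2\le C_T.$$

*Proof.* Deform the bounded set $E$ by $\mathrm{id}+\varepsilon X$. If $\int_E\operatorname{div}X=0$, the volume penalty changes by $O(\varepsilon^2)$, so the left side of (8) vanishes. A linear functional that vanishes on the kernel of another is a multiple of it, which gives (8). If $|E|\ne1$, the penalty is differentiable and $\lambda_k=\pm\Lambda$.

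We claim that $R_k\le\rho:=R_{k-1}+h|\lambda_k|$. Take $X=(|x|-\rho)_+^2\,x$. The matrix $DX$ is symmetric and nonnegative, so (8) and the divergence theorem give
$$0\le\int_{\partial^*E}\operatorname{div}_\tau X=\int_{E\setminus B_\rho}\big[(\lambda_k-v)\operatorname{div}X-\nabla v\cdot X\big].$$
For $|x|>\rho$ we have $v>|\lambda_k|$ and $\operatorname{div}X>0$. Also $\nabla v\cdot X\ge0$ there, since the distance to $F$ increases along rays outside $B_{R_{k-1}}$. The integrand is therefore negative. Hence $|E\setminus B_\rho|=0$, which proves the claim.

Now take $X=x$ in (8), and let $a_k=\|v_k\|_{L^2(\partial^*E_k)}$. Using (4) and $R_k\le R_{k-1}+1$, we get
$$|\lambda_k|\le C(1+R_{k-1})(1+a_k),\qquad C=C(n,P_0).$$
By the claim,
$$1+R_k\le(1+R_{k-1})\big(1+Ch(1+a_k)\big).$$
Lemma 2 gives $\sum ha_k^2\le3P_0$, so $\sum_{kh\le T}h(1+a_k)\le T+\sqrt{3P_0T}$. This bounds $R_k$, and then $\sum h\lambda_k^2$. ∎

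For a $C^1$ vector field $\xi$ with $|\xi|\le1$, define the excess
$$e(A,\xi)=P(A)-\int_A\operatorname{div}\xi=\int_{\partial^*A}(1-\xi\cdot\nu).$$

**Lemma 4 (discrete transport).** *Let $k\ge2$ and $0<M\le\Lambda$. Let $\phi$ and $\xi$ be of class $C^1_c$, with $|\phi|\le1$ and $|\xi|\le1$. Then*
$$\left|\int\frac{\chi_E-\chi_F}h\,\phi-\int_{\partial^*E}v\phi\,\xi\cdot\nu\right|\le2M\,e(F,\xi)+\frac{2D_k}{Mh}+C\big(D_{k-1}+D_k+\sqrt h\big),$$
*where $C$ depends only on $n$, $M$, $P_0$ and the $C^1$ norms of $\phi$ and $\xi$.*

*Proof.* Apply the divergence theorem to the field $d\,\phi\,\xi$ on $E$ and on $F$. Since $d=0$ on $\partial F$, the quantity inside the absolute value equals
$$\frac1h\int(\chi_E-\chi_F)\big[\phi\,(1-\xi\cdot\nabla d)-d\operatorname{div}(\phi\xi)\big].$$
The second term contributes at most $CD_k$. In the first we have $0\le1-\xi\cdot\nabla d\le2$. The part of $E\triangle F$ where $|d|\ge Mh$ has measure at most $D_k/M$, so it contributes at most $2D_k/(Mh)$.

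By the coarea formula, the remaining part contributes at most
$$\frac1h\int_{\{|d|<Mh\}}(1-\xi\cdot\nabla d)=\frac1h\int_{-Mh}^{Mh}e(F^{[s]},\xi)\,ds.$$
Lemma 1, applied to the minimizer $F$, gives $e(F^{[s]},\xi)\le e(F,\xi)+D_{k-1}+C\sqrt h$ for $|s|\le Mh$. ∎

## 3. Proof of (A)

Let $k\ge2$ and $0<r\le\sqrt h$. Split $E_k\triangle E_{k-1}$ according to whether $|\operatorname{sd}_{E_{k-1}}|<r$. Lemma 1 gives
$$|E_k\triangle E_{k-1}|\le8P_0r+hD_k/r.$$
Sum over $m$ consecutive steps with $r=\sqrt{h/m}$. By (4), the sum is at most $9P_0\sqrt{mh}$. Therefore
$$|E^h(t)\triangle E^h(s)|\le9P_0\sqrt{|t-s|+h}\qquad(s,t\ge h). \tag{9}$$

On bounded time intervals, the sets lie in a fixed ball by Lemma 3, and their perimeters are at most $P_0$. So along a diagonal subsequence $E^h(h)$ converges in $L^1$, and so does $E^h(t)$ for every rational $t>0$. By (9), $E^h(t)$ then converges for every $t>0$. The three estimates in (A) follow from (4), (9) and lower semicontinuity.

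Finally, $\int_{E^h(h)\triangle E_0}|\operatorname{sd}_{E_0}|\le hP_0$. Hence $\operatorname{int}E_0\subset E(0)\subset\overline{E_0}$ up to null sets. In each case listed in (A), one of these two bounding sets equals $E_0$ a.e. Since $|E(0)|=|E_0|$, it follows that $E(0)=E_0$ a.e. ∎

## 4. Proof of (B)

We may pass to further subsequences. Let $\mu^h=\mathcal H^{n-1}\llcorner\partial^*E^h(t)\,dt$ on $[0,T]\times\mathbb R^n$, with normal $\nu^h$. Let $v^h$ and $\lambda^h$ equal $v_k$ and $\lambda_k$ on $[kh,(k+1)h)$ for $k\geq1$, and zero on $[0,h)$. All the measures are supported in a fixed compact set.

**Weak limits.** By (A) and the divergence theorem, $\nu^h\mu^h\overset*\rightharpoonup\nu\mu$. By (H) and Reshetnyak's theorem,
$$\int f(t,x,\nu^h)\,d\mu^h\to\int f(t,x,\nu)\,d\mu\qquad\text{for all continuous }f. \tag{10}$$
Lemma 2 gives $\int(v^h)^2d\mu^h\le3P_0$, so we may assume that $v^h\mu^h$ converges weakly-$*$. By Cauchy–Schwarz and (10), the limit is a bounded functional on $L^2(\mu)$. It therefore equals $v\mu$ for some $v\in L^2(\mu)$.

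For continuous vector fields $X$ and $\xi$, (10) also gives
$$\limsup_{h\to0}\left|\int v^hX\cdot(\nu^h-\xi)\,d\mu^h\right|\le\sqrt{3P_0}\,\|X\|_\infty\|\nu-\xi\|_{L^2(\mu)}.$$
Letting $\xi\to\nu$ in $L^2(\mu)$, we obtain
$$v^h\nu^h\mu^h\overset*\rightharpoonup v\nu\mu. \tag{11}$$
By Lemma 3, we may also assume that $\lambda^h\rightharpoonup\lambda$ in $L^2(0,T)$.

**The transport identity.** Assume $|\phi|\le1$, and let $L(\phi)$ be the left side of (1). Shifting the time variable and using (A) and (9), we get
$$\int_{2h}^T\!\int\frac{\chi_{E^h(t)}-\chi_{E^h(t-h)}}h\,\phi\,dx\,dt\to L(\phi).$$
Fix a field $\xi(t,x)$ of class $C^1_c$ with $|\xi|\le1$. By (H),
$$\int_{2h}^Te\big(E^h(t-h),\xi(t,\cdot)\big)\,dt\to\int(1-\xi\cdot\nu)\,d\mu.$$
Now fix $M$, integrate Lemma 4 over $t\in(2h,T)$, and let $h\to0$. Using $\sum D_k\le P_0$ and (11), we find
$$\left|L(\phi)-\int v\phi\,\xi\cdot\nu\,d\mu\right|\le2M\int(1-\xi\cdot\nu)\,d\mu+\frac{2P_0}M.$$
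Let $\xi\to\nu$ in $L^2(\mu)$, and then let $M\to\infty$. This proves (1).

**The motion law.** Multiply (8) by a continuous function $\zeta(t)$ and integrate over $(h,T)$. The left side converges by (10) and (11). The right side converges because $\lambda^h\rightharpoonup\lambda$, while $\int_{E^h(t)}\operatorname{div}X$ converges pointwise and boundedly. Hence
$$\int\zeta\,\big[\operatorname{div}_\tau X+(v-\lambda)X\cdot\nu\big]\,d\mu=0.$$
Let $X$ range over a countable dense set of fields. It follows that $E(t)$ has generalized mean curvature $\lambda-v$ for a.e. $t$.

Next take $\phi$ in (1) equal to $\zeta(t)$, with $\zeta\in C^1$, on a ball containing all the sets. Since $|E(t)|=1$, we have $L(\phi)=0$. Thus $\int_{\partial^*E(t)}v=0$ for a.e. $t$.

**Monotonicity.** Lower semicontinuity and (H) imply that $P(E^h(\cdot))\to P(E(\cdot))$ in $L^1(0,T)$. By Lemma 3, the times in $(0,T)$ with $|E^h(t)|\ne1$ have measure at most $C_Th$. So, along a subsequence, $W(E^h(s))\to P(E(s))$ for a.e. $s$. For such $s$ and every $t\ge s$,
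$$P(E(t))\le\liminf W(E^h(t))\le\lim W(E^h(s))=P(E(s)).$$
This completes the proof of the Theorem. ∎

## Appendix. The two changes of wording are necessary

### A.1. The initial datum need not be attained

Let $n\ge2$, let $Q$ be a unit cube inside a large ball $B$, and let $E_0=Q\triangle(\mathbb Q^n\cap B)$. Then $\operatorname{sd}_{E_0}=\operatorname{dist}(\cdot,B)$. By the isoperimetric inequality, for small $h$ the set $E_1$ is a ball of unit volume. It minimizes $W$, so $E_k=E_1$ for all $k\geq 1$. Thus (H) holds, but the limit flow is a stationary ball and does not start from $Q$. A similar remark for the unconstrained scheme appears in [DS].

### A.2. The perimeter need not be monotone at all times

We construct a flow in $\mathbb R^3$ in which a spherical shell closes at one instant and then reopens.

**The limit flow.** Let $G(r)$ be the union of three distant pieces with fixed centres:

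- a shell $\{r_1<|x|<r_2\}$;
- a ball of radius $r_3$;
- a ball of radius $r_4$ with twenty separated spherical holes of radii $r_5,\dots,r_{24}$.

Put $\sigma_i=1$ for $i=2,3,4$, and $\sigma_i=-1$ otherwise. The $i$-th sphere has mean curvature $H_i=2\sigma_i/r_i$, and the flow is
$$\dot r_i=\sigma_i\lambda-\frac2{r_i},\qquad\lambda=\frac{2\sum\sigma_ir_i}{\sum r_i^2}. \tag{12}$$
At a small time $\tau>0$, prescribe $r_1=\dots=r_4=a$ and $r_5=\dots=r_{24}=a/10$, with $a$ chosen so that the volume is one. At that time $\sum\sigma_ir_i$ vanishes and has derivative $396/a$. So $\lambda(\tau)=0<\dot\lambda(\tau)$.

The width $w=r_2-r_1$ satisfies $\dot w=2\lambda+2w/(r_1r_2)$. Hence $w(\tau)=\dot w(\tau)=0<\ddot w(\tau)$. For small $\tau$, therefore, $w>0$ on $[0,2\tau]\setminus\{\tau\}$, and
$$\lim_{t\downarrow\tau}P\big(G(r(t))\big)=P\big(G(r(\tau))\big)+8\pi a^2. \tag{13}$$
It remains to obtain this flow from the scheme.

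**The datum.** Define $E_0$ by changing $G(r(0))$ on a null set, in two ways. First, add the spheres $|x|=r_1(0)-j^{-1/2}$ for all large integers $j$. Second, replace the ball $B$ of radius $r_3(0)$ by $B\triangle(\mathbb Q^3\cap B')$, where $B'$ is the concentric ball of volume $2$. Then $d_0=\operatorname{sd}_{E_0}$ vanishes on $B'$ and is nonzero a.e. elsewhere.

**The first step.** Let $E$ be a minimizer, with $h$ small. Suppose $x$ is a density point of $E\triangle E_0$ with $|d_0(x)|\ge2\varepsilon\ge2\sqrt h$. Then (6), for $E$ or for $E^c$, holds without its last term for $r<\varepsilon$. It gives $P_0\ge D_1\ge c\varepsilon^4/h$. Hence $|d_0|\le Ch^{1/4}$ a.e. on $E\triangle E_0$.

Thus $E$ consists of a part near $B'$ and a part $A$ that converges to the other two pieces. Replace the first part by the ball concentric with $B$ of volume $1-|A|$. For small $h$ this does not increase the functional, by the isoperimetric inequality. We choose the resulting minimizer as $E_1$.

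Fix disjoint annuli around the spheres $i\ne3$ on which $d_0$ is radial, the first of them containing the added spheres. Rotating $A$ inside one annulus gives a set $\tilde A$ with the same volume, perimeter and integral of $d_0$. Suppose $|A\setminus\tilde A|>0$. Complete each of $A\cup\tilde A$ and $A\cap\tilde A$ to unit volume by a ball in $B'$. By (2) and the strict concavity of $V\mapsto V^{2/3}$, one of these competitors has lower energy than $E_1$, a contradiction.

So $A$ is radial in each annulus, and $E_1$ is bounded by spheres whose radii are bounded below. Since $E_1\to G(r(0))$ and $P(E_1)\le P(G(r(0)))$, there are no extra spheres for small $h$. Thus $E_1=G(r^1)$ with $r^1\to r(0)$.

By (8), $d_0=h(\lambda_1-H_i)$ on the $i$-th sphere of $E_1$. We use this in three ways.

- For $i=3$ it gives $\lambda_1=2/r_3^1$.
- For $i\ne1,3$ it gives $r_i^1=r_i(0)+O(h)$.
- For $i=1$ it gives $d_0\ge ch$, so $\delta:=r_1(0)-r_1^1>0$. The gaps between the added spheres at depth $\delta$ are $O(\delta^3)$, and hence $\delta\ge ch^{1/3}$.

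Since the volume is one, we also have $|r^1-r(0)|\le3\delta$ for small $\tau$ and $h$.

**The later steps.** For $k\ge2$ and $kh\le2\tau$, define $r^k$ and $\lambda_k$ by
$$r_i^k=r_i^{k-1}+h\Big(\sigma_i\lambda_k-\frac2{r_i^k}\Big),\qquad\sum_i\sigma_i(r_i^k)^3=\sum_i\sigma_i(r_i^{k-1})^3.$$
Substitute the first equations into the last and divide it by $h$. The implicit function theorem then shows that this is a one-step method for (12), with local error $O(h^2)$ and bounded $\lambda_k$.

By the discrete Gronwall inequality, the errors $e_k=r^k-r((k-1)h)$ satisfy $|e_k-e_1|\le C\tau\delta$, with $C$ independent of small $\tau$. Fixing $\tau$ small, we get
$$r_2^k-r_1^k\ge\delta/2\gg\sqrt h.$$

We check that $E_k:=G(r^k)$ is a minimizer. Let $\rho=\operatorname{sd}_{E_k}$, and put
$$z=\Big(1-\frac{\rho^2}{4h}\Big)_+\nabla\rho,\qquad q=\operatorname{div}z+v_k-\lambda_k.$$
The spheres are much more than $\sqrt h$ apart, so $z$ is Lipschitz. Within distance $2\sqrt h$ of the $i$-th sphere, we have $v_k-\lambda_k=\rho/h-H_i$ and $\Delta\rho=H_i+O(|\rho|)$. Hence $q=\rho/(2h)+O(|\rho|/\sqrt h)$ there. Elsewhere $q=\rho/h+O(1)$.

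So $q$ has the sign of $\rho$. Since $|z|\le1$ and $|\lambda_k|\le\Lambda$, every competitor $U$ satisfies
$$W(U)+\int_Uv_k\ \ge\ \lambda_k+\int_Uq\ \ge\ \lambda_k+\int_{E_k}q,$$
with equality throughout for $U=E_k$. Thus $E_k$ is a minimizer.

Continue the scheme arbitrarily after time $2\tau$. Then $E^h(t)\to G(r(t))$ on $[0,2\tau)$ as $h\to0$, and (H) holds for $T<2\tau$. By (13), the perimeter is not monotone along any subsequential limit flow. ∎

Both examples use irregular representatives of $E_0$, which the statements in [MSS] allow. We make no claim about monotonicity at all times for smooth initial data.
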